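# Kelly-width Is Hard to Compute from Width Three and Hard to Approximate from Width Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly-width is an analogue of treewidth for directed graphs, defined by eliminating vertices one at a time. Digraphs of Kelly-width at most 2 can be recognized in polynomial time, but the complexity for larger fixed widths has remained open. We prove that deciding whether the Kelly-width is at most $k$ is NP-complete for every fixed $k\ge3$. Furthermore, for every constant $K\ge4$ it is NP-hard to distinguish Kelly-width at most 4 from Kelly-width greater than $K$. Thus, unless P = NP, no algorithm that is polynomial for each fixed width approximates the parameter within any function of the optimum. The constant 4 is best possible. By adapting a dynamic program developed for scanwidth, we obtain a polynomial-time algorithm that either shows that the Kelly-width exceeds 3 or certifies that it is at most 5.

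## 1. Introduction

Treewidth owes much of its algorithmic success to the fact that good decompositions can be found. Computing it is NP-hard, but for every fixed $k$ the graphs of treewidth at most $k$ can be recognized in polynomial time [1], and even in linear time [2]. Several analogues of treewidth have been proposed for digraphs. Hunter and Kreutzer [3] obtained one of them, *Kelly-width*, by carrying elimination orderings and partial $k$-trees over to the directed setting.

To *eliminate* a vertex, we add arcs from its in-neighbours to its out-neighbours and then delete it. The cost of this step is the out-degree of the vertex at that moment. The Kelly-width is at most $k$ if all vertices can be eliminated, in some order, at a cost of less than $k$ each. This process models the factorization of sparse asymmetric matrices. An ordering of bounded cost also allows one to solve parity games and find Hamiltonian cycles in polynomial time [3]. These applications raise the question of whether such an ordering can be found in polynomial time when the width is fixed.

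For the neighbouring parameters the answer is positive. DAG-width [4] and directed pathwidth [5] can be computed in polynomial time for each fixed width, and directed treewidth can be approximated within a constant factor in such time [6]. Less is known for Kelly-width. It is NP-hard when $k$ is part of the input, since it generalizes treewidth. Meister, Telle and Vatshelle [7] gave a polynomial-time algorithm for $k=2$, and Kintali, Kothari and Kumar [8] gave an $O(\log^{3/2}n)$-approximation. Amiri, Kreutzer and Rabinovich [9] note that no fixed-parameter algorithm for finding decompositions is known. To our knowledge, neither a polynomial-time algorithm nor a hardness result was known for any fixed $k\ge3$.

This paper settles the question, for both exact and approximate computation. Our starting point is the algorithm of Holtgrefe, van Iersel and Jones [10] for the scanwidth of an acyclic digraph. It alternates between deleting a root of a *sinkset* and splitting the remainder into components. For fixed width and a fixed number of roots it is polynomial, because a sinkset with a small boundary is determined by a few vertices. Applied to Kelly-width, this recursion produces sinksets that overlap, and they may require incompatible orders on their common vertices. We show that these conflicts can be repaired at constant cost when boundaries have two vertices. Our hardness proofs use the same conflicts to encode constraints.

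Sections 2 and 3 give the definitions and some elementary rules. In Section 4 we prove that recognizing Kelly-width at most $k$ is NP-complete for every fixed $k\ge3$. Together with [7], this classifies all values of $k$.

Section 5 adapts the dynamic program of [10]. The result is a polynomial-time algorithm that, given a digraph of Kelly-width at most 3, finds an ordering certifying Kelly-width at most 5.

Section 6 shows that nothing similar is possible one step higher. For every constant $K\ge4$, it is NP-hard to distinguish Kelly-width at most 4 from Kelly-width greater than $K$. Some remaining questions are collected in Section 7.

## 2. Preliminaries

Digraphs are finite and have no loops or parallel arcs, although opposite arcs are allowed. All paths are directed. For a digraph $G=(V,E)$ we write $n=|V|$, and $N^+(v)$ denotes the set of out-neighbours of $v$. A non-empty set $C\subseteq V$ is *strongly connected* if $G[C]$ is. This includes single vertices. We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W+v$ and $W-v$, and we write $[h]=\{1,\dots,h\}$.

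**Boundaries and sinksets.** The *boundary* $\partial W$ of $W\subseteq V$ is the set of vertices outside $W$ with an in-neighbour in $W$. We write $\partial_H$ for the boundary in another digraph $H$. We use the standard submodular inequality
$$|\partial(X\cap Y)|+|\partial(X\cup Y)|\le|\partial X|+|\partial Y|. \tag{1}$$
Adapting the terminology of [10], we call $U\subseteq W$ a *sinkset of $W$* if no arc goes from $U$ to $W\setminus U$. In that case $\partial U\subseteq\partial W$. In particular, the vertices reachable in $G[W]$ from a given subset form a sinkset of $W$.

**Orderings.** An *ordering* of $W\subseteq V$ is a linear order on $W$. We write $u\prec v$ if $u$ is earlier than $v$, and $\sigma\circ\sigma'$ for the concatenation of orderings of disjoint sets.

### 2.1. Kelly-width

For $D\subseteq V$, let $G/D$ be the digraph on $V\setminus D$ that has an arc $xy$ whenever $x\neq y$ and $G$ has a path from $x$ to $y$ with all interior vertices in $D$. This is the result of eliminating $D$. For disjoint sets we have $(G/D)/D'=G/(D\cup D')$.

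**Definition 2.1 (Kelly-width).** Let $\sigma$ be an ordering of $W\subseteq V$, let $v\in W$, and let $D$ be the set of vertices before $v$. The *support* $\operatorname{supp}(v)$ is the set of out-neighbours of $v$ in $G/D$. The *width* of $\sigma$ is the largest size of a support. The *Kelly-width* $\operatorname{kw}(G)$ is one plus the minimum width of an ordering of $V$.

This is equivalent to the definition by Kelly-decompositions [3]. Note that $\operatorname{supp}(v)$ is the boundary of the set of vertices reachable from $v$ in $G[D+v]$.

For orderings of $V$, we will often use the following observation. If a path from $v$ contains a vertex later than $v$, then the first such vertex belongs to $\operatorname{supp}(v)$.

## 3. Reduction rules

The first lemma describes how orderings can be assembled from parts.

**Lemma 3.1.** *Let $G=(V,E)$ be a digraph.*

*(a) Let $\sigma_1,\dots,\sigma_s$ be orderings of disjoint sets $W_1,\dots,W_s$, with no arc from $W_j$ to $W_i$ for $i<j$. Then each vertex of $W_j$ has the same support in $\sigma_1\circ\dots\circ\sigma_s$ as in $\sigma_j$.*

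*(b) Let $\sigma$ be an ordering of $D$, and $\sigma'$ an ordering of $W\subseteq V\setminus D$. The support of $v\in W$ in $\sigma\circ\sigma'$ equals its support in $\sigma'$ taken in $G/D$.*

*(c) In an ordering of $W$, every vertex of $\operatorname{supp}(v)$ lies in $\partial W$ or is a later vertex of $W$.*

*Proof.* For (a), a path from $v\in W_j$ whose interior precedes $v$ cannot enter an earlier part. Part (b) follows from $(G/D)/D'=G/(D\cup D')$. For (c), a vertex of the support has an in-neighbour in $W$, and it neither equals nor precedes $v$. ∎

Next, we may treat the strong components separately.

**Lemma 3.2.** *The Kelly-width of $G$ is the maximum Kelly-width of its strong components. Orderings of the components, each regarded as a separate digraph, can be combined in polynomial time without changing any support.*

*Proof.* Restricting an ordering to an induced subgraph cannot enlarge a support. Conversely, concatenate orderings of the components so that arcs between components point to earlier ones. A path that leaves the component of $v$ then never reaches a vertex later than $v$. ∎

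The last rule lets us raise the width by one.

**Lemma 3.3.** *Let $G^+$ be obtained from a non-empty digraph $G$ by adding a vertex $u$ with arcs to and from all other vertices. Then $\operatorname{kw}(G^+)=\operatorname{kw}(G)+1$.*

*Proof.* ($\le$) Append $u$ to an optimal ordering of $G$.

($\ge$) Take an ordering of $G^+$ of width $w$ and restrict it to $G$. Each vertex before $u$ loses $u$ from its support. The vertices after $u$ all lie in $\operatorname{supp}(u)$, so there are at most $w$ of them, and each has a support of size at most $w-1$. ∎

## 4. Exact computation

In this section we consider the following problem, for a fixed integer $k$.

> **$k$-Kelly-width**
>
> *Instance:* A digraph $G$.
>
> *Question:* Is $\operatorname{kw}(G)\le k$?

By Lemma 3.3 it suffices to prove hardness for $k=3$, that is, for orderings of width 2.

### 4.1. Construction

Let $\varphi$ be an instance of 3-SAT. By repeating literals, we may assume that every clause has exactly four *occurrences* of literals, indexed modulo 4. The digraph $G_\varphi$ has three kinds of parts.

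**Terminals.** There are three vertices $z_0,z_1,z_2$, each with an arc to every other vertex of $G_\varphi$. We write $z(i)$ for $z_0$ if $i$ is even and for $z_1$ if $i$ is odd.

**Clause gadgets.** Each clause has twelve vertices of its own. Its occurrence $i$ has vertices $v_i,r_i,p_i$, with
$$N^+(v_i)=\{r_i\},\qquad N^+(r_i)=\{p_i,v_{i+1}\},\qquad N^+(p_i)=\{r_i,v_{i+1},z(i)\}.$$

**Conflict pairs.** For every pair of occurrences of complementary literals, there are two new vertices $g,g'$ with arcs $gg'$ and $g'g$. One of them is *attached* to each of the two occurrences. A vertex attached to occurrence $i$ of a clause also has arcs to the vertices $v_i$ and $r_i$ of that clause.

The idea is that the last vertex of a clause gadget selects an occurrence. A conflict pair prevents its two occurrences from both being selected.

### 4.2. Correctness

**Lemma 4.1.** *If $\varphi$ is satisfiable, then $G_\varphi$ has an ordering of width at most 2.*

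*Proof.* Select one true occurrence in every clause. In each conflict pair, at least one vertex is attached to an unselected occurrence. Call one such vertex *early* and its partner *late*. We order the vertices in five groups:

1. the vertices $v_i$ of unselected occurrences;
2. the early conflict vertices;
3. for each clause in turn, with selected occurrence $j$, the sequence $r_j,p_j,r_{j+1},p_{j+1},\dots,r_{j+3},p_{j+3},v_j$;
4. the late conflict vertices;
5. the terminals.

In group 1, the support of $v_i$ is $\{r_i\}$. The support of an early vertex attached to occurrence $i$ consists of $r_i$ and its late partner.

In group 3, let $y_i$ be $v_{i+1}$ if occurrence $i+1$ is selected, and $r_{i+1}$ otherwise. Then $r_i\prec p_i\prec y_i$. Hence $\operatorname{supp}(r_i)=\{p_i,y_i\}$ and $\operatorname{supp}(p_i)=\{y_i,z(i)\}$.

From a selected $v_j$ or a late conflict vertex, every other non-terminal that is reachable without passing a terminal is earlier. These supports are therefore contained in $\{z_0,z_1\}$. Lastly, a terminal has at most two vertices after it. ∎

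**Lemma 4.2.** *If $G_\varphi$ has an ordering of width at most 2, then $\varphi$ is satisfiable.*

*Proof.* The support of the earliest terminal contains all later vertices, including the other two terminals. So the terminals are the last three vertices.

*Claim:* The last vertex of each clause gadget is one of the $v_i$.

Suppose that it is $r_i$. The three paths
$$p_i\,r_i,\qquad p_i\,z(i),\qquad p_i\,v_{i+1}\,r_{i+1}\,p_{i+1}\,z(i+1)$$
share only $p_i$ and end later than $p_i$. Thus $|\operatorname{supp}(p_i)|\ge3$, a contradiction.

Suppose that it is $p_i$. The other eleven vertices of the gadget form a strongly connected set, with arcs to $p_i$, $z_0$ and $z_1$. The last of these eleven vertices has all three in its support, again a contradiction. This proves the claim.

In each clause, select the occurrence whose vertex $v_i$ is last. Suppose that two selected occurrences are complementary. Let $g\prec g'$ be their conflict pair, with $g$ attached to occurrence $i$ of some clause. Then $g'\in\operatorname{supp}(g)$.

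*Case 1: $g\prec r_i$.* Since $r_i\prec v_i$, both $r_i$ and $v_i$ lie in $\operatorname{supp}(g)$.

*Case 2: $r_i\prec g$.* The paths $g\,r_i\,p_i\,z(i)$ and $g\,r_i\,v_{i+1}\,r_{i+1}\,p_{i+1}\,z(i+1)$ avoid $g'$ and share no vertex later than $g$. Each contributes a further vertex to $\operatorname{supp}(g)$.

In both cases $|\operatorname{supp}(g)|\ge3$, which is impossible. The selected literals can therefore all be made true. ∎

**Theorem 4.3.** *$k$-Kelly-width is NP-complete for every fixed $k\ge3$.*

*Proof.* An ordering is a certificate that can be checked in polynomial time. Lemmas 4.1 and 4.2 give NP-hardness for $k=3$, and Lemma 3.3 extends it to larger $k$. ∎

The vertices $v_i$ have out-degree one, but they cannot be suppressed. A single clause gadget with the terminals has Kelly-width at most 3. After the four arcs $v_ir_i$ are contracted, the argument of the claim excludes every possible last vertex, so the Kelly-width is at least 4. Thus a butterfly contraction can increase Kelly-width, contrary to a lemma in [11, Section 3]. The argument given there uses the inert robber game without its monotonicity requirement, and the two versions of that game differ [12].

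## 5. Approximation at width three

We now show that if an ordering of width 2 exists, then an ordering of width at most 4 can be found efficiently. Section 5.1 computes a relaxed ordering by dynamic programming. Sections 5.2 and 5.3 convert it into an ordering of small width.

### 5.1. Dynamic programming

**Definition 5.1 (Guide).** An ordering of $W\subseteq V$ is a *guide* of $W$ if every strongly connected set $C\subseteq W$ has a *witness*. This is a set $U$ with $C\subseteq U\subseteq W$ and $|\partial U|\le2$ whose last vertex lies in $C$.

An ordering of width at most 2 is a guide. As a witness, take the last vertex of $C$ together with all earlier vertices that it reaches through earlier vertices. In a general guide, the boundary of a witness need not come later than the witness. This relaxation is similar in spirit to the weakly monotone strategies of Kaiser et al. [13].

A *state* is a pair $(U,v)$ such that $v\in U$, $|\partial U|\le2$, and all of $U$ is reachable from $v$ in $G[U]$. Here $U$ is the set reachable from $v$ in $G-\partial U$, so there are only $O(n^3)$ states. The next lemma is our counterpart of the component-splitting and root-deletion recursions of [10].

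**Lemma 5.2.** *A set $W$ has a guide if and only if, for every strong component $C$ of $G[W]$, there is a state $(U,v)$ such that $v\in C\subseteq U\subseteq W$ and $U-v$ has a guide.*

*Proof.* ($\Rightarrow$) Fix a guide of $W$, and let $v$ be the last vertex of $C$. Among the sets $U$ with $C\subseteq U\subseteq W$ and last vertex $v$, choose one that minimizes $|\partial U|$, and subject to this minimizes $|U|$. Then $|\partial U|\le2$. The vertices reachable from $v$ in $G[U]$ form a sinkset of $U$ containing $C$. By minimality this sinkset is $U$, so $(U,v)$ is a state.

Let $C'\subseteq U-v$ be strongly connected, with witness $U'\subseteq W$. All of $U'$ precedes $v$, so $|\partial(U\cup U')|\ge|\partial U|$ by the choice of $U$. By (1), $|\partial(U\cap U')|\le2$. Thus $U\cap U'$ is a witness for $C'$ inside $U-v$.

($\Leftarrow$) Consider a component $C$ and its state $(U,v)$. Appending $v$ to a guide of $U-v$ gives a guide of $U$, because $U$ is a witness for the strongly connected sets containing $v$. Restrict this guide to $C$. Concatenate these restrictions so that arcs between components of $G[W]$ point to earlier components.

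A strongly connected $C'\subseteq W$ lies in one component $C$. Take its witness for the guide of the corresponding $U$, and keep only the vertices reachable from $C'$ within that witness. This does not enlarge the boundary. The remaining vertices outside $C$ lie in earlier components, and those in $C$ have kept their relative order. So the remaining set is a witness for the new ordering. ∎

**Corollary 5.3.** *In $O(n^7)$ time, one can find a guide of $V$ or determine that none exists.*

*Proof.* Process the states $(U,v)$ by increasing $|U|$, and store a guide of $U-v$ if there is one. The empty set has the empty guide. By Lemma 5.2, each entry is obtained by computing strong components and inspecting the earlier entries, which takes $O(n^4)$ time. Finally, apply the lemma to $W=V$. ∎

### 5.2. Splitting into tight sets

Throughout this subsection, $G$ is strongly connected, $\tau$ is a guide of $V$, and $z$ is the last vertex of $\tau$. We call $X\subseteq V$ *guided* if the restriction of $\tau$ to $X$ is a guide of $X$.

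**Lemma 5.4.** *(a) If $X$ is guided and $v$ is its last vertex in $\tau$, then $X-v$ is guided.*

*(b) If $z\notin X$ and $|\partial X|\le1$, then $X$ is guided.*

*Proof.* (a) A witness for a strongly connected subset of $X-v$ cannot contain $v$.

(b) Let $C\subseteq X$ be strongly connected, with witness $U\subseteq V$. Then $z\notin U\cup X$, so $|\partial(U\cup X)|\ge1$ by strong connectivity. By (1), $U\cap X$ is a witness. ∎

The algorithm will repeatedly eliminate a set with a single boundary vertex. The following notion describes the vertices eliminated so far.

**Definition 5.5 (Thin set).** A set $D\subseteq V-z$ is *thin* if there is a map $\pi:V\to V\setminus D$ that fixes every vertex outside $D$ and satisfies $\pi(x)=\pi(y)$ for every arc $xy$ with $x\in D$.

Fix a thin set $D\ne V-z$ and its map $\pi$. Let $H=G/D$, which is strongly connected, and write $X^\circ=X\setminus D$.

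An arc $xy$ of $H$ comes from a path of $G$ with interior in $D$, and $\pi$ maps every vertex of this path after $x$ to $y$. If $x\in X$ and $y\notin X$, the path meets $\partial X$. Hence, for all $X\subseteq V$,
$$\partial_H(X^\circ)\subseteq\pi(\partial X). \tag{2}$$

Let $B$ be a smallest non-empty subset of $V(H)-z$ with $|\partial_HB|=1$. It exists because $V(H)-z$ is such a set. By the choice of $B$,
$$|\partial_HW|\ge2\quad\text{for all }\emptyset\ne W\subsetneq B. \tag{3}$$

We aim to order $B$ with width at most 4 in $H$. The next lemma supplies the recursive step. It splits a set into disjoint pieces whose backward arcs have few heads.

**Lemma 5.6.** *Let $X$ be guided, with $|\partial X|\le2$ and $\emptyset\ne W=X^\circ\subseteq B$. Let $v$ be the last vertex of $X$ in $\tau$, and put*
$$Y=X-v,\qquad R=W\cap\pi(\partial X+v).$$
*In polynomial time one can find one of the following.*

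*(A) A guided set $X'\subseteq Y$ with $|\partial X'|\le2$ and $(X')^\circ=W$.*

*(B) Guided sets $X_1,\dots,X_s\subseteq Y$, with $s\ge0$, such that the sets $W_i=X_i^\circ$ are non-empty proper subsets of $W$ that partition $W-v$, and:*

- *(i) $|\partial X_i|=|\partial_HW_i|=2$ for all $i$;*
- *(ii) every arc of $H$ from $W_j$ to $W_i$ with $i<j$ has its head in $R$;*
- *(iii) $\partial_HW_i\not\subseteq W_j\setminus R$ for all $i\ne j$.*

*Proof.* Suppose first that some $Z\subseteq Y$ has $Z^\circ\ne\emptyset$ and $|\partial Z|\le1$. By (2) and (3), $Z^\circ=B=W$. Since $Z\subseteq B\cup D$ avoids $z$, Lemma 5.4(b) gives outcome (A). We may therefore assume that
$$|\partial Z|\ge2\quad\text{for all }Z\subseteq Y\text{ with }Z^\circ\ne\emptyset. \tag{4}$$

Call such a set $Z$ *tight* if equality holds. Let $X_1,\dots,X_s$ be the inclusion-maximal tight sets. By (1) and (4), two tight sets that share a vertex outside $D$ have a tight union. So the sets $W_i$ are pairwise disjoint.

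The set $Y$ is guided by Lemma 5.4(a). A strongly connected $C\subseteq Y$ with $C^\circ\ne\emptyset$ thus has a tight witness, and lies in some $X_i$. Applying this to single vertices shows that the $W_i$ cover $W-v$.

Each $X_i$ is guided. Indeed, if $U\subseteq Y$ is a witness for $C\subseteq X_i$, then $|\partial(U\cup X_i)|\ge2$ by (4), so $U\cap X_i$ is a witness by (1). If some $W_i$ equals $W$, we have outcome (A). Otherwise, (2) and (3) give (i), and also
$$\partial_HW_i=\pi(\partial X_i). \tag{5}$$

For the two remaining properties we use the following fact.

*Claim:* If $y$ is an out-neighbour in $G$ of a vertex of $Y$, and $\pi(y)\in W\setminus R$, then $y\in Y$.

Otherwise $y$ would lie in $\partial X+v$, which would put $\pi(y)$ in $R$.

*(ii):* For $i\ne j$, write $i\to j$ if $H$ has an arc $xy$ with $x\in W_i$ and $y\in W_j\setminus R$. By the claim, the corresponding path of $G$ stays in $Y$. Since $y\notin X_i$, it contains a vertex $g\in\partial X_i$.

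For any $x'\in W_i$, the set reachable from $x'$ in $G[X_i]$ is a sinkset of $X_i$. By (4), its boundary is all of $\partial X_i$. So every vertex of $W_i$ reaches $g$, and hence $y$, in $G[Y]$.

A cycle of the relation $\to$ would therefore place vertices of different sets $W_i$ in one strong component of $G[Y]$. This component lies in a single maximal tight set, contradicting disjointness. Hence $\to$ is acyclic, and we can number the sets so that $i\to j$ implies $i<j$.

*(iii):* Suppose that $\partial_HW_i\subseteq W_j\setminus R$, and let $A=\{y\in Y:\pi(y)\in W_j\setminus R\}$. By (5) and the claim, $\partial X_i\subseteq A$. By Definition 5.5 and the claim, all out-neighbours of $A\cap D$ lie in $A$. Moreover, $A\setminus D\subseteq X_j$. It follows that $\partial(X_i\cup X_j\cup A)\subseteq\partial X_j$. This union is then tight, contradicting maximality.

*Time complexity:* For each $T\subseteq V$ with $|T|\le2$, let $Z_T$ consist of the vertices of $Y\setminus T$ that reach no vertex outside $Y$ in $G-T$. Then $\partial Z_T\subseteq T$, and every $Z\subseteq Y$ with boundary $T$ is contained in $Z_T$. So these $O(n^2)$ sets include a set violating (4), if there is one, and otherwise they include all maximal tight sets. ∎

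We neutralize the backward arcs by postponing their heads. Postponed vertices must not accumulate during the recursion. The next lemma ensures that each piece receives at most one.

**Lemma 5.7.** *Let $X$ be guided, with $|\partial X|\le2$ and $\emptyset\neq W=X^\circ\subseteq B$. Let $M\subseteq W$ satisfy $|M|<|\partial_HW|$. Then an ordering of $W\setminus M$ of width at most 4 in $H$ can be found in polynomial time.*

*Proof.* *Correctness:* We use induction on $|X|$ and apply Lemma 5.6. In outcome (A), we apply the induction hypothesis to $X'$.

Consider outcome (B). By (2), $R$ and $\partial_HW$ are disjoint subsets of $\pi(\partial X+v)$, which has at most three elements. Therefore $Q=M\cup R$ has at most two elements. Also by (2), $|\partial_HW|\le2$, and so $|M|\le1$. By (i), the induction hypothesis applies to each $W_i$ with any set of at most one vertex removed. Note that if $v\in W$, then $v\in R$.

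*Case 1: every $W_i$ contains at most one vertex of $Q$.* This includes the case $s=0$. Concatenate the orderings of $W_1\setminus Q,\dots,W_s\setminus Q$ given by induction, and append the vertices of $Q\setminus M$.

By (ii) and Lemma 3.1(a), the supports in the first $s$ parts are unchanged. By Lemma 3.1(c), the support of an appended vertex $u$ lies in $(\partial_HW\cup Q)-u$. It therefore has size at most 3.

*Case 2: some $W_k$ contains two vertices of $Q$.* Then $Q\subseteq W_k$. In particular $v\notin W$, so the $W_i$ partition $W$. Put $Q'=W\cap\partial_HW_k$. For $j\ne k$, the set $W_j$ avoids $R$, so by (i) and (iii) it contains at most one vertex of $Q'$.

Concatenate the orderings of $W_j\setminus Q'$ for $j\ne k$, by increasing $j$. Then append the ordering of $W_k\setminus M$ given by induction, and finally the vertices of $Q'$.

Before $Q'$, no arc goes from a part to an earlier part. For the parts with $j\ne k$ this follows from (ii), and for $W_k\setminus M$ it follows from the definition of $Q'$. These supports are therefore unchanged. The support of $u\in Q'$ lies in $(\partial_HW\cup M\cup Q')-u$, which has size at most $2+1+2-1=4$.

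*Time complexity:* Outcome (A) shrinks $X$, and outcome (B) passes to disjoint proper subsets of $W$. Thus there are $O(n^2)$ calls, each taking polynomial time. ∎

### 5.3. Complete algorithm

Algorithm 1 combines the two previous subsections.

> **Algorithm 1.** *Input:* a strongly connected digraph $G=(V,E)$.
>
> 1. Compute a guide $\tau$ of $V$, with last vertex $z$. If there is none, report that $\operatorname{kw}(G)>3$ and stop.
> 2. Let $D$ and $\sigma$ be empty, and let $\pi$ be the identity.
> 3. While $D\ne V-z$:
>    - Let $H=G/D$. Find a smallest non-empty $B\subseteq V(H)-z$ whose boundary in $H$ is a single vertex $b$.
>    - Apply Lemma 5.7 to $X=B\cup\{d\in D:\pi(d)\in B+b\}$ and $M=\emptyset$. Append the resulting ordering of $B$ to $\sigma$.
>    - Add $B$ to $D$, and replace every value of $\pi$ that lies in $B$ by $b$.
> 4. Return $\sigma\circ(z)$.

**Theorem 5.8.** *There is a polynomial-time algorithm that, given a digraph $G$, either correctly reports that $\operatorname{kw}(G)>3$ or returns an ordering of width at most 4, thereby certifying that $\operatorname{kw}(G)\le5$.*

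*Proof.* By Lemma 3.2, it suffices to run Algorithm 1 on each strong component.

*Correctness:* The report in step 1 is correct because every ordering of width at most 2 is a guide.

Suppose that $D$ is thin, with map $\pi$, at the start of an iteration. By strong connectivity, every vertex $y$ has a path to $V\setminus D$. The first vertex of such a path outside $D$ is $\pi(y)$. So if $xy\in E$ and $x\in B$, then $\pi(y)$ equals $x$ or is an out-neighbour of $x$ in $H$. In both cases $\pi(y)\in B+b$.

This has two consequences. First, the updated map shows that $D\cup B$ is thin. Second, every out-neighbour of a vertex of $X$ is mapped into $B+b$, so $\partial X\subseteq\{b\}$. By Lemma 5.4(b), $X$ is guided, and Lemma 5.7 applies.

By Lemma 3.1(b), the vertices of $B$ have supports of size at most 4 in the final ordering. The support of $z$ is empty.

*Time complexity:* Step 1 is polynomial by Corollary 5.3, and there are fewer than $n$ iterations. By minimality, $B$ is the set reachable in $H-b$ from any one of its vertices. It can thus be found by trying all pairs of vertices. ∎

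## 6. Inapproximability from width four

We now prove that Theorem 5.8 has no analogue for Kelly-width 4. The reduction passes through an ordering problem on forests. Section 6.1 introduces this problem and proves it hard, and Section 6.2 turns it into a gap in Kelly-width.

### 6.1. Demand systems

For a vertex $x$ of a rooted forest, let $P(x)$ consist of $x$ and its ancestors. Given an ordering, we write $\operatorname{end}(x)$ for the last vertex of $P(x)$. A set of vertices is a *sibling set* if its members all have the same parent or are all roots.

**Definition 6.1 (Demand system).** A *demand system* is a rooted forest $F$ with a non-empty list of *demands* $(S,x)$, where $S$ is a non-empty sibling set and $x\in V(F)$. An ordering of $V(F)$ *meets* $(S,x)$ if one of the following holds:

- (M1) all of $S$ precedes $\operatorname{end}(x)$;
- (M2) $S$ has a parent $w\prec\operatorname{end}(x)$, and at most one vertex of $S$ is later than $w$.

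The ordering *$h$-violates* $(S,x)$ if at least $h$ vertices $y\in S$ satisfy $y\succeq\operatorname{end}(x)$. The system is *feasible* if some ordering meets all demands. It is *$h$-infeasible* if every ordering $h$-violates some demand.

We reduce from binary constraint satisfaction. An instance over an alphabet $\Sigma$ has a set of variables and a non-empty list of constraints $(u,v,C)$, where $u\ne v$ are variables and $\emptyset\ne C\subseteq\Sigma^2$. An assignment $f$ satisfies this constraint if $(f(u),f(v))\in C$. We use the following standard consequence of the PCP theorem and parallel repetition.

**Theorem 6.2 ([14, 15]).** *For every $\varepsilon>0$ there is a finite alphabet $\Sigma$ for which it is NP-hard to distinguish satisfiable instances from instances in which every assignment satisfies at most an $\varepsilon$-fraction of the constraints.*

**Lemma 6.3.** *For every fixed $h\ge2$, it is NP-hard to distinguish feasible demand systems from $h$-infeasible ones.*

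*Proof.* Take an instance from Theorem 6.2 with $\varepsilon=1/h^2$. For each constraint $(u,v,C)$ and each $T\subseteq\Sigma$, define the *test*
$$\{(v,\beta):\beta\in\Sigma\setminus T\}\;\cup\;\{(u,\alpha):(\alpha,\beta)\in C\text{ for some }\beta\in T\}.$$
Every test is non-empty. If $f$ is a satisfying assignment, then every test contains $(v,f(v))$ or $(u,f(u))$, according to whether $f(v)\notin T$ or $f(v)\in T$.

*Construction:* For each variable $v$, the forest has a set $A_v=\{w_{v,1},\dots,w_{v,h}\}$ of roots. The children of $w_{v,j}$ form a set $S_{v,j}=\{\ell_j(v,\alpha):\alpha\in\Sigma\}$ of *labels*.

For each test, enumerated as $\{y_1,\dots,y_m\}$, the forest has a separate copy of all *words* over $[h]$ of length $1,\dots,m$. Words of length 1 are roots, and the parent of a longer word is obtained by deleting its last letter. Words of length $m$ are called *full*. There are two kinds of demands.

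1. For each test, each $i\in[m]$, each word $\omega$ of length $i-1$ for that test (empty if $i=1$), and each $j\in[h]$, we add $(\{\omega1,\dots,\omega h\},\ell_j(y_i))$.
2. For each full word $\omega$ and each variable $v$, we add $(A_v,\omega)$, and $(S_{v,j},\omega)$ for all $j\in[h]$.

Since $h$ and $\Sigma$ are fixed and $m\le2|\Sigma|$, this takes polynomial time.

*Completeness:* Let $f$ be a satisfying assignment. Call the pairs $(v,f(v))$ and their labels *true*. A word of length $i$ is *true* if the pair $y_i$ of its test is true. All other pairs, labels and words are *false*. Order the forest in five groups:
$$\text{false words},\quad\text{false labels},\quad\text{the vertices }w_{v,j},\quad\text{true words},\quad\text{true labels}.$$

The demands of the first kind satisfy (M1). Every full word $\omega$ has a true prefix, so $\operatorname{end}(\omega)$ is a true word. Thus $(A_v,\omega)$ satisfies (M1). Since $S_{v,j}$ contains just one true label, $(S_{v,j},\omega)$ satisfies (M2).

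*Soundness:* Suppose that some ordering $h$-violates no demand. Let $p$ be the earliest of the vertices $\operatorname{end}(\omega)$, over all full words of all tests. Consider the demands of the second kind for a word attaining $p$. They show that each variable $v$ has an index $j(v)$ with $w_{v,j(v)}\prec p$, and that the list
$$\Lambda(v)=\{\alpha\in\Sigma:\ell_{j(v)}(v,\alpha)\succeq p\}$$
has fewer than $h$ elements.

*Claim:* Every test contains a pair $(v,\alpha)$ with $\alpha\in\Lambda(v)$.

If not, then $\operatorname{end}(\ell_{j(v)}(y_i))\prec p$ for every pair $y_i=(v,\alpha)$ of some test. By the demands of the first kind, each word of length $i-1$ for this test has a one-letter extension that precedes $p$. Starting from the empty word, we obtain a full word $\omega$ with $\operatorname{end}(\omega)\prec p$. This contradicts the choice of $p$ and proves the claim.

For a constraint $(u,v,C)$, apply the claim to the test with $T=\Lambda(v)$. It yields $\alpha\in\Lambda(u)$ and $\beta\in\Lambda(v)$ with $(\alpha,\beta)\in C$. Now use the usual random decoding: independently give each variable a uniformly random value from its list, or any value if the list is empty. Each constraint is satisfied with probability at least $1/(h-1)^2>\varepsilon$. So some assignment satisfies more than an $\varepsilon$-fraction of the constraints. ∎

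### 6.2. Amplification

We arrange many copies of a demand system along a tree of depth $h$. In the infeasible case, each level will contribute one vertex to the support of a single vertex at the bottom.

**Definition 6.4 (Amplified digraph).** Let $\mathcal I$ be a demand system with forest $F$. Let $\Gamma$ be the rooted tree of depth $h$ in which every node of depth less than $h$ has, for each demand, $h$ *fresh* children and $h$ *inheriting* children. The digraph $G(\mathcal I,h)$ contains a vertex $a_t$ and a copy $F_t$ of $F$ for each node $t$ of $\Gamma$.

Each node $t$ has a *watched set* $S_t$, which is empty at the root of $\Gamma$. Each non-root node also has a *link* $x_t$. For a child $t'$ of $t$ that belongs to the demand $(S,x)$, these are defined as follows:

- $x_{t'}$ is the copy of $x$ in $F_t$;
- $S_{t'}$ is the copy of $S$ in $F_t$ if $t'$ is fresh, and $S_{t'}=S_t$ if $t'$ is inheriting.

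For every node $t$ there are arcs

- from each non-root vertex of $F_t$ to its parent;
- from each root of $F_t$ to $a_t$ and to $x_t$;
- from $a_t$ to $x_t$, to all of $S_t$, and to $a_{t'}$ for all children $t'$ of $t$.

Arcs to $x_t$ are omitted at the root of $\Gamma$.

For fixed $h$, this digraph can be built in polynomial time. Let $V_t$ be the set of vertices that belong to $t$ or to a descendant of $t$. Induction from the leaves of $\Gamma$ gives, for each non-root node $t$,
$$\partial V_t\subseteq S_t+x_t. \tag{6}$$

**Lemma 6.5.** *If $\mathcal I$ is feasible, then $\operatorname{kw}(G(\mathcal I,h))\le4$.*

*Proof.* Fix an ordering of $F$ that meets all demands. Define the *slot* of $(S,x)$ to be $\operatorname{end}(x)$ if (M1) holds, and the parent of $S$ otherwise. The slot is never later than $\operatorname{end}(x)$.

We define orderings $\sigma_t$ of $V_t$ recursively. Start with the fixed ordering on $F_t$. For each child $t'$, insert $\sigma_{t'}$ as a block in the gap immediately before the slot of its demand. Blocks in the same gap are arranged arbitrarily. Finally, append $a_t$. We show that the ordering obtained at the root of $\Gamma$ has width at most 3.

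For a vertex $v$ and a set $A$, let $\Phi_v(A)$ be the set of vertices $u\succeq v$ that are reachable from $A$ by a possibly trivial path whose other vertices all precede $v$. Then $\operatorname{supp}(v)\subseteq\Phi_v(N^+(v))$.

*Claim 1:* If $t$ is a non-root node and $v\in V_t$, then $|\Phi_v(\{x_t\})|=1$.

A path from $x_t$ must follow $P(x_t)$ until it reaches a root of the forest. The vertex $\operatorname{end}(x_t)$ lies on this route and is later than all of $V_t$. So the set consists of the first vertex on the route that does not precede $v$.

*Claim 2:* If $v\in V_t$ and $y\in V(F_t)$, then $|\Phi_v(N^+(y))|\le2$.

If some proper ancestor of $y$ does not precede $v$, the set consists of the nearest such ancestor. Otherwise, as $a_t\succeq v$, it consists of $a_t$ and, if $t$ has a link, the single vertex from Claim 1.

Claim 2 bounds the supports of all forest vertices. It remains to consider $v=a_t$. If $t$ is the root, then $v$ is last. Otherwise, since $v$ is last in $V_t$, (6) gives
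$$\operatorname{supp}(v)\subseteq\Phi_v(\{x_t\})\cup\Phi_v(S_t).$$
By Claim 1, it suffices to show that $|\Phi_v(S_t)|\le2$ when $S_t\ne\emptyset$.

Let $s'$ be the nearest fresh node among $t$ and its ancestors, and let $s$ be its parent. Then $S_t=S_{s'}\subseteq V(F_s)$ and $v\in V_{s'}$. So the vertices of $F_s$ before $v$ are exactly those before the slot of the demand of $s'$.

If this demand satisfies (M1), then all of $S_t$ precedes $v$. The vertices of $S_t$ have the same out-neighbours, so Claim 2, applied at $s$, gives the bound. Otherwise (M2) holds. Then the parent of $S_t$ is later than $v$, and $\Phi_v(S_t)$ contains at most this parent and one vertex of $S_t$. ∎

**Lemma 6.6.** *If $\mathcal I$ is $h$-infeasible, then $\operatorname{kw}(G(\mathcal I,h))>h$.*

*Proof.* Suppose that some ordering has width less than $h$. Then among any $h$ out-neighbours of a vertex, at least one precedes that vertex.

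We construct a path $t_0,\dots,t_h$ from the root of $\Gamma$ to a leaf. Writing $L_j=P(x_{t_1})\cup\dots\cup P(x_{t_j})$, we require for every $j\ge1$ that

- (a) $a_{t_j}\prec a_{t_{j-1}}$, and
- (b) at least $h$ vertices of $S_{t_j}$ are equal to or later than the last vertex of $L_j$.

Suppose that $t_j$ has been chosen, with $j<h$. The ordering induced on $F_{t_j}$ $h$-violates some demand $(S,x)$, which we identify with its copy in $F_{t_j}$.

*Case 1: $j=0$, or $\operatorname{end}(x)$ is later than all of $L_j$.* Then $\operatorname{end}(x)$ is the last vertex of $L_j\cup P(x)$. So each fresh child for this demand satisfies (b).

*Case 2: otherwise.* Adding $P(x)$ does not change the last vertex of $L_j$. So each inheriting child for this demand satisfies (b).

In either case there are $h$ suitable children $t'$. Their vertices $a_{t'}$ are out-neighbours of $a_{t_j}$, so one of these children also satisfies (a). We take it as $t_{j+1}$.

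Now let $v=a_{t_h}$. The $h$ vertices in (b) are out-neighbours of $v$, so one of them precedes $v$. Hence all of $L_h$ precedes $v$.

There is a path from $v$ that runs through $P(x_{t_h}),P(x_{t_{h-1}}),\dots,P(x_{t_1})$ in this order. For each $j<h$ it visits a root of $F_{t_j}$, and this root has an arc to $a_{t_j}$. By (a), each of these $a_{t_j}$ is later than $v$. So $\operatorname{supp}(v)$ contains the $h$ vertices $a_{t_0},\dots,a_{t_{h-1}}$, a contradiction. ∎

**Theorem 6.7.** *For every fixed $K\ge4$, it is NP-hard to distinguish digraphs of Kelly-width at most 4 from digraphs of Kelly-width greater than $K$.*

*Proof.* Apply Lemma 6.3 with $h=K$, construct $G(\mathcal I,h)$, and use Lemmas 6.5 and 6.6. ∎

**Corollary 6.8.** *Unless P = NP, there are no functions $f,g$ and no algorithm that, on every digraph of Kelly-width $k$, returns an ordering of width at most $f(k)$ in time $g(k)\cdot n^{g(k)}$.*

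*Proof.* Choose $K\ge4$ larger than $f(1),\dots,f(4)$. Run the algorithm for the largest time it is allowed when $k\le4$, and accept if it returns an ordering of width less than $K$. This solves the problem of Theorem 6.7 in polynomial time. ∎

## 7. Conclusions

Assuming that P ≠ NP, digraphs of Kelly-width at most a fixed $k$ fall into three regimes. For $k\le2$, an optimal ordering can be found in polynomial time [7]. For $k=3$ this is impossible (Theorem 4.3), but an ordering of bounded width can still be found (Theorem 5.8). For $k\ge4$, no polynomial-time algorithm guarantees any bounded width (Theorem 6.7). In this respect Kelly-width differs from treewidth, DAG-width, directed pathwidth and directed treewidth. Algorithms that need a Kelly-decomposition of bounded width cannot in general compute one first.

One constant is left open. For digraphs of Kelly-width at most 3, our algorithm certifies Kelly-width at most 5, whereas certifying 3 is NP-hard. We do not know whether 4 can be achieved in polynomial time.

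It would also be interesting to determine the smallest width, as a function of $n$, that can be guaranteed in polynomial time for digraphs of Kelly-width 4. Lastly, our reductions use vertices of large degree. They leave open whether the problem becomes easier on planar digraphs or on digraphs of bounded degree.
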